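\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The uniqueness theorem for transfer operators]{An elementary proof of the uniqueness theorem for $C^*$-algebras associated to transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a transfer operator for a continuous, countable-to-one partial map $\varphi$ of a locally compact Hausdorff space $X$. Bardadyn, Kwa\'sniewski and Lebedev proved that $C_0(X)$ detects ideals in $C_0(X)\rtimes L$ if and only if the orbit representation is faithful, if and only if $\varphi$ is topologically free on its regular points. For a continuous potential they showed that these conditions also characterise when $C_0(X)$ is maximal abelian.

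We prove the whole theorem directly from the defining relations, by computing how the generating operator acts on the joint eigenspaces of $C_0(X)$. The proof uses no $C^*$-correspondences, no groupoids and no earlier uniqueness theorem.
\end{abstract}

\maketitle

\section*{Introduction.}

Crossed products by transfer operators were introduced by Exel \cite{Exel} as $C^*$-algebraic models of irreversible dynamics. A basic question about them is whether a representation that is faithful on the coefficient algebra has to be faithful. For covering maps of compact spaces, Exel and Vershik \cite{EV} showed that topological freeness guarantees this. Carlsen and Silvestrov \cite{CS} proved the converse and related both properties to maximal abelian subalgebras. Other local homeomorphisms were treated in \cite{ER}, \cite{BRV}. Bardadyn, Kwa\'sniewski and Lebedev \cite{BKL} extended these results to all countable-to-one partial maps, where branching may occur. The purpose of this note is to give a short, self-contained proof of their theorem.

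To state it, fix a locally compact Hausdorff space $X$, an open set $\Delta\subseteq X$ and a continuous map $\varphi:\Delta\to X$ with countable fibres. Fix also a \emph{transfer operator} for $\varphi$, that is, a bounded operator $L:C_0(\Delta)\to C_0(X)$ of the form
$$
L(a)(y)=\sum_{x\in\varphi^{-1}(y)}\varrho(x)a(x).
$$
The \emph{potential} $\varrho:\Delta\to[0,\infty)$ may have zeros and discontinuities, and one puts
$$
\Delta_{\pos}:=\{x\in\Delta:\varrho(x)>0\},\qquad
\Delta_{\reg}:=\{x\in\Delta_{\pos}:\varrho\text{ is continuous at }x\}.
$$
The \emph{crossed product} $C_0(X)\rtimes L$ is generated by $C_0(X)$ and elements $at$, $a\in C_0(\Delta)$. It is universal for the relation $t^*at=L(a)$ together with a covariance condition over $\Delta_{\reg}$, recalled in Section~\ref{sec:crossed}.

\begin{thmx}[{\cite[Theorem A]{BKL}}]\label{thm:A}
The following are equivalent:
\begin{enumerate}
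\item\label{A1} A representation of $C_0(X)\rtimes L$ is faithful whenever its restriction to $C_0(X)$ is faithful.
\item\label{A2} The orbit representation on $\ell^2(X)$, in which $C_0(X)$ acts by multiplication and $t$ acts by $f\mapsto\sqrt{\varrho}\,(f\circ\varphi)$, is faithful on $C_0(X)\rtimes L$.
\item\label{A3} $\varphi:\Delta_{\reg}\to X$ is topologically free: the union of all periodic orbits lying in $\Delta_{\reg}$ has empty interior in $X$.
\end{enumerate}
When $\Delta_{\pos}=\Delta_{\reg}$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item\label{A4} $C_0(X)$ is maximal abelian in $C_0(X)\rtimes L$.
\end{enumerate}
\end{thmx}

In \cite{BKL} the implication \eqref{A3}$\Rightarrow$\eqref{A1} is obtained by identifying $C_0(X)\rtimes L$ with a Cuntz--Pimsner algebra, which requires computing Katsura's ideal, and then applying the uniqueness theorem of Carlsen, Kwa\'sniewski and Ortega \cite{CKO}. Condition \eqref{A4} is handled through Katsura's gauge-invariant uniqueness theorem \cite{Katsura}, a regular representation, a groupoid model and Renault's theory of Cartan subalgebras \cite{Renault}. The related uniqueness theorems in \cite{MT} and \cite{ET} need extra hypotheses, namely fully supported measures on the fibres and an injective left action, respectively.

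We replace these tools by one identity. Let $T$ be the operator corresponding to $t$ in a representation, and let $P_x$ project onto the vectors on which $C_0(X)$ acts by evaluation at $x$. Then
$$
T^*P_xT=\varrho(x)P_{\varphi(x)},\qquad x\in\Delta.
$$
So $T^*$ maps the eigenspace at $x$ onto the eigenspace at $\varphi(x)$ if $\varrho(x)>0$, and annihilates it if $\varrho(x)=0$. This is used twice. First, if $T^*$ is injective on the sum of the non-zero eigenspaces over an open set, then $\varrho$ is positive and $\varphi$ is injective there. This recognises regular points and leads to faithfulness on the core subalgebra. Second, an eigenvector $v$ at an aperiodic point has orthogonal iterates $v,T^*v,T^{*2}v,\dots$, so its vector state is gauge invariant. These states give both \eqref{A1} and \eqref{A4}.

Several ingredients have a history. Extending point evaluations and exploiting disjointness is the method of Archbold and Spielberg \cite{AS} for group actions, and states at aperiodic points are used for higher-rank graphs in \cite{BNR}. The identity above is a concrete counterpart of the dual graph of \cite{CKO}. The induction in Proposition~\ref{prop:core} is adapted from Kakariadis \cite{Kakariadis}. The element that witnesses the failure of \eqref{A2} is the one in \cite{BKL}, and matrices indexed by points of $X$ were used to study Cartan subalgebras for rational maps in \cite{Ito}. None of these papers is needed to follow the proof, which relies only on Baire's theorem and textbook $C^*$-algebra theory, as in \cite{Murphy}.

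There are four sections. Sections~\ref{sec:potentials} and~\ref{sec:crossed} recall the definitions from \cite{BKL} and reprove the few elementary facts from there that we need. Section~\ref{sec:eigenspaces} treats eigenspaces and the core. Section~\ref{sec:freeness} discusses aperiodic points and completes the proof of Theorem~\ref{thm:A}.

\section{Potentials and regular points}\label{sec:potentials}

We write $A:=C_0(X)$ and $I:=C_0(\Delta)$, and we extend functions in $C_0(U)$, for $U\subseteq X$ open, by zero. For $n\geq0$ let $\Delta_n$ be the domain of $\varphi^n$, which is open, and put $\varrho_n:=\prod_{i=0}^{n-1}\varrho\circ\varphi^i$ on $\Delta_n$. In particular, $\Delta_0=X$ and $\varrho_0=1$.

For $x\in\Delta$ let $\F_x$ be the set of $h\in C_c(\Delta)$ such that $0\leq h\leq1$ and $h=1$ near $x$. It is closed under products, so we may regard it as a decreasing net. The sum of $\varrho$ over any fibre is at most $\|L\|$, and $h\in\F_x$ eventually vanishes on any given finite set not containing $x$. Therefore
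\begin{equation}\label{eq:limit}
\lim_{h\in\F_x}L(h)(\varphi(x))=\varrho(x).
\end{equation}

\begin{lem}\label{lem:potential}
The potential has the following properties.
\begin{itemize}
\item[(i)] $\varrho$ is upper semicontinuous.
\item[(ii)] $x\in\Delta_{\reg}$ if and only if there is an open subset $U$ of $X$ such that $x\in U\subseteq\Delta_{\pos}$ and $\varphi|_U$ is injective. In particular, $\Delta_{\reg}$ is open.
\item[(iii)] If $U\subseteq\Delta_{\pos}$ is open in $X$, then so is $\varphi(U)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $x\in\Delta$ and $r>\varrho(x)$. By \eqref{eq:limit} there are $h\in\F_x$ and an open set $U\ni x$ on which $h=1$ and $L(h)\circ\varphi<r$. Then
$$
\sum_{x'\in U\cap\varphi^{-1}(y)}\varrho(x')\leq L(h)(y)<r,\qquad y\in\varphi(U).
$$
This gives (i). If $x\in\Delta_{\reg}$, take $r=\frac43\varrho(x)$ and shrink $U$ so that $\varrho>r/2$ on $U$. Then no fibre meets $U$ twice. Conversely, if $U$ is as in (ii) and $h\in\F_x$ is supported in $U$, then $\varrho$ agrees near $x$ with the continuous function $L(h)\circ\varphi$. This proves (ii). In (iii), the set $\varphi(U)$ is the union of the open sets $\{y:L(h)(y)>0\}$ over all $0\leq h\in C_c(U)$.
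\end{proof}

\section{Covariant representations and the crossed product}\label{sec:crossed}

Ideals are closed and two-sided. A product of sets of operators means the closed linear span of the products of their elements.

\begin{defn}
A \emph{representation} $(\pi,T)$ of $L$ on a Hilbert space $H$ consists of a non-degenerate representation $\pi$ of $A$ and a bounded operator $T$ such that
\begin{equation}\label{eq:rep}
T^*\pi(a)T=\pi(L(a)),\qquad a\in I.
\end{equation}
It is \emph{covariant} if $\pi(C_0(\Delta_{\reg}))\subseteq\pi(I)TT^*\pi(I)$.
\end{defn}

\begin{lem}\label{lem:relations}
Every representation $(\pi,T)$ of $L$ satisfies
\begin{equation}\label{eq:commutation}
\pi(a)T\pi(b)=\pi\big(a(b\circ\varphi)\big)T,\qquad a\in I,\ b\in A.
\end{equation}
It is covariant if and only if
\begin{equation}\label{eq:covariance}
\pi(u)TT^*\pi(u)=\pi(\varrho u^2)
\end{equation}
for all $0\leq u\in C_c(\Delta_{\reg})$ such that $\varphi$ is injective on $\supp u$.
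\end{lem}
\begin{proof}
Let $c_1,c_2$ be the two sides of \eqref{eq:commutation}. By \eqref{eq:rep}, all four products $c_i^*c_j$ equal $\pi(|b|^2L(|a|^2))$. Hence $(c_1-c_2)^*(c_1-c_2)=0$.

By Lemma~\ref{lem:potential}(ii) and partitions of unity, the functions $\varrho u^2$ span $C_c(\Delta_{\reg})$. So \eqref{eq:covariance} implies covariance. Conversely, if $(\pi,T)$ is covariant, then the self-adjoint operator $d:=\pi(u)TT^*\pi(u)-\pi(\varrho u^2)$ lies in $\pi(I)TT^*\pi(I)$. For $b\in I$ we have $u\,(L(ub)\circ\varphi)=\varrho u^2b$, so $d\pi(b)T=0$ by \eqref{eq:rep} and \eqref{eq:commutation}. Thus $d^2=0$, and $d=0$.
\end{proof}

\begin{rem}
In \cite{BKL} covariance is also expressed by the relations $\pi(a)\sum_i\pi(u_i)TT^*\pi(u_i)=\pi(a)$, where $a\in C_c(\Delta_{\reg})$ and the $u_i$ are finitely many functions as in Lemma~\ref{lem:relations} with $\sum_i\varrho u_i^2=1$ on $\supp a$. These relations follow from \eqref{eq:covariance} and imply covariance, so the three formulations agree.
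\end{rem}

\begin{ex}[Orbit representation]\label{ex:orbit}
Let $\{e_x\}_{x\in X}$ be the standard basis of $\ell^2(X)$, and put
$$
\pi_o(a)e_x:=a(x)e_x,\qquad T_oe_y:=\sum_{x\in\varphi^{-1}(y)}\sqrt{\varrho(x)}\,e_x.
$$
The vectors $T_oe_y$ have disjoint supports and norms at most $\|L\|^{1/2}$. Hence $T_o$ is bounded and \eqref{eq:rep} holds. For $x\in\Delta$ we have $T_o^*e_x=\sqrt{\varrho(x)}\,e_{\varphi(x)}$, which gives \eqref{eq:covariance}. So $(\pi_o,T_o)$ is covariant, and $\pi_o$ is injective.
\end{ex}

Multiplying $T$ on the left by the projection onto $\overline{\pi(I)H}$ does not change the operators $\pi(a)T$, $a\in I$, and ensures that $\|T\|^2\leq\|L\|$. With this normalisation we can form direct sums, and they preserve \eqref{eq:rep} and \eqref{eq:covariance}. A sufficiently large direct sum is a universal covariant representation $(\pi_u,t)$. By Example~\ref{ex:orbit}, $\pi_u$ is injective, and we omit it from the notation.

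\begin{defn}
The \emph{crossed product} $B:=C_0(X)\rtimes L$ is the $C^*$-algebra generated by $A$ and the closed subspace $M:=It$. For a covariant representation $(\pi,T)$ we denote by $\pi\rtimes T$ the representation of $B$ that extends $\pi$ and sends $at$ to $\pi(a)T$, $a\in I$.
\end{defn}

For $n\geq1$, the space $C_c(\Delta_n)$ consists exactly of the functions $a(a'\circ\varphi)$ with $a\in C_c(\Delta)$ and $a'\in C_c(\Delta_{n-1})$: given $a\in C_c(\Delta_n)$, take $a'=1$ on $\varphi(\supp a)$. Moreover, $(at)(a't^{n-1})=a(a'\circ\varphi)t^n$ by \eqref{eq:commutation}. Put $M^0:=A$. By induction, the elements $at^n$, $a\in C_c(\Delta_n)$, are dense in $M^n$ and satisfy
\begin{equation}\label{eq:powers}
at^nb=a(b\circ\varphi^n)t^n\quad(b\in A),\qquad(\pi\rtimes T)(at^n)=\pi(a)T^n.
\end{equation}
Since $AM=M=MA$ and $M^*M\subseteq A$, we get $AB=B$ and
\begin{equation}\label{eq:span}
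B=\clsp\bigcup_{n,m\geq0}M^nM^{*m}=\clsp\{at^nt^{*m}b:a\in C_c(\Delta_n),\ b\in C_c(\Delta_m),\ n,m\geq0\}.
\end{equation}

Universality provides the \emph{gauge action} $\gamma$ of $\T$ on $B$, where $\gamma_z$ multiplies $M^nM^{*m}$ by $z^{n-m}$. The average $E(b):=\int_{\T}\gamma_z(b)\,dz$ is a faithful conditional expectation onto the \emph{core}
$$
A_\infty:=\overline{\bigcup_{n\geq0}A_n},\qquad\text{where}\quad A_n:=K_0+\dots+K_n,\quad K_n:=M^nM^{*n}.
$$
We have $K_jK_n\subseteq K_n$ for $j\leq n$. As the sum of a $C^*$-subalgebra and an ideal is closed, each $A_n$ is a $C^*$-algebra, by induction. Note also that $M^*A_{n+1}M\subseteq A_n$.

\section{Eigenspaces and faithfulness on the core}\label{sec:eigenspaces}

For a representation $(\pi,T)$ of $L$ on $H$ and $x\in X$ we put
$$
H_x:=\{v\in H:\pi(a)v=a(x)v\text{ for all }a\in A\},
$$
and we let $P_x$ be the projection onto $H_x$. Eigenspaces at different points are orthogonal.

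\begin{lem}\label{lem:eigenspaces}
For $x\in\Delta$ we have $T^*P_xT=\varrho(x)P_{\varphi(x)}$ and
$$
T^*H_x=\begin{cases}H_{\varphi(x)}&\text{if }\varrho(x)>0,\\ \{0\}&\text{if }\varrho(x)=0.\end{cases}
$$
\end{lem}
\begin{proof}
Put $y:=\varphi(x)$. For $v\in H_x$, $h\in\F_x$ and $b\in A$, the adjoint of \eqref{eq:commutation} gives
$$
\pi(b)T^*v=\pi(b)T^*\pi(h)v=T^*\pi\big(h(b\circ\varphi)\big)v=b(y)T^*v.
$$
So $T^*H_x\subseteq H_y$. The decreasing net $\pi(h)$, $h\in\F_x$, converges strongly to a positive operator. This limit is the identity on $H_x$, and its range lies in $H_x$ because $\|(b-b(x))h\|\to0$ for every $b\in A$. So the limit is $P_x$. Using \eqref{eq:rep} and \eqref{eq:limit} we obtain
$$
T^*P_xT=P_yT^*P_xT=\lim_hP_y\pi(L(h))=\lim_hL(h)(y)P_y=\varrho(x)P_y.
$$
If $\varrho(x)>0$, this shows that $H_y\subseteq T^*H_x$. If $\varrho(x)=0$, it shows that $T^*P_x=0$.
\end{proof}

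A representation need not have any eigenvectors. When studying an ideal, however, we are free to choose the representation.

\begin{lem}\label{lem:existence}
Let $N$ be an ideal in $B$ with $N\cap A=\{0\}$. There is a covariant representation $(\pi,T)$ such that $\pi\rtimes T$ vanishes on $N$ and $H_x\neq\{0\}$ for every $x\in X$.
\end{lem}
\begin{proof}
Since $A$ embeds in $B/N$, evaluation at each $x\in X$ extends to a state on $B/N$. Let $\sigma$ be the direct sum of the corresponding GNS representations, viewed as a representation of $B$. Then $\pi:=\sigma|_A$ is non-degenerate. The cyclic unit vector $v_x$ satisfies $\langle\pi(a)v_x,v_x\rangle=a(x)$ and $\|\pi(a)v_x\|=|a(x)|$, so $v_x\in H_x$.

Let $(h_\lambda)$ be an approximate unit of $I$, and let $T$ be a weak operator cluster point of the bounded net $\sigma(h_\lambda t)$. Then $\pi(a)T=\sigma(at)$ for $a\in I$. Hence $(\pi,T)$ inherits \eqref{eq:rep} and \eqref{eq:covariance} from $B$, and $\sigma=\pi\rtimes T$.
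\end{proof}

\begin{lem}\label{lem:regular}
If $N$ is an ideal in $B$ with $N\cap A=\{0\}$, then $A\cap(N+MB)\subseteq C_0(\Delta_{\reg})$.
\end{lem}
\begin{proof}
Let $a\in A\cap(N+MB)$ and $a(x_0)\neq0$. We must show that $x_0\in\Delta_{\reg}$, and we may assume that $a(x_0)=1$. Take $(\pi,T)$ from Lemma~\ref{lem:existence}. There are finitely many $a_i\in I$ and operators $S_i$ with
$$
\Big\|\pi(a)-\sum_i\pi(a_i)TS_i\Big\|<1.
$$
Put $S:=\sum_ia_i(x_0)S_i$. For an open set $U\ni x_0$, the non-zero projection $Q:=\sum_{x\in U}P_x$ satisfies $\|Q\pi(f)-f(x_0)Q\|\leq\sup_U|f-f(x_0)|$ for all $f\in A$. Applying this to $a$ and the $a_i$, we get
$$
\|Q-QTS\|<1
$$
for all sufficiently small $U$. In particular $S\neq0$, so $x_0\in\Delta$ and we may take $U\subseteq\Delta$.

A vector $v\in QH$ with $T^*v=0$ is fixed by $(Q-QTS)^*$, and is therefore zero. Thus $T^*$ is injective on $\bigoplus_{x\in U}H_x$, so the spaces $T^*H_x$, $x\in U$, are non-zero and pairwise distinct. By Lemma~\ref{lem:eigenspaces}, $U\subseteq\Delta_{\pos}$ and $\varphi|_U$ is injective. Hence $x_0\in\Delta_{\reg}$ by Lemma~\ref{lem:potential}(ii).
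\end{proof}

\begin{prop}\label{prop:core}
If $N$ is an ideal in $B$ with $N\cap A=\{0\}$, then $N\cap A_\infty=\{0\}$. If $N$ is also gauge invariant, then $N=\{0\}$.
\end{prop}
\begin{proof}
We have $N\cap A_0=\{0\}$. Suppose that $N\cap A_n=\{0\}$ and let $b\in N\cap A_{n+1}$. For $\xi\in M$ we have $\xi^*bb^*\xi\in N\cap A_n$, and hence $b^*M=\{0\}$. Write $b=a+k$ with $a\in A$ and $k\in K_1+\dots+K_{n+1}\subseteq MB$. By Lemma~\ref{lem:regular} and covariance,
$$
a=b-k\in C_0(\Delta_{\reg})\subseteq MM^*.
$$
So $b\in MB$, and therefore $b^*b=0$.

It follows that the quotient map $B\to B/N$ is isometric on every $A_n$, and so on $A_\infty$. If $N$ is gauge invariant and $b\in N$, then $E(b^*b)\in N\cap A_\infty=\{0\}$, and thus $b=0$.
\end{proof}

\section{Topological freeness and the uniqueness theorem}\label{sec:freeness}

By Lemma~\ref{lem:eigenspaces}, an eigenvector follows the trajectory of its point until the potential vanishes. Only repetitions before that moment matter.

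\begin{defn}
A point $x\in X$ is \emph{aperiodic} if $\varphi^n(x)\neq\varphi^m(x)$ whenever $n>m\geq0$, $x\in\Delta_n$ and $\varrho_n(x)>0$. We denote the set of aperiodic points by $Y$.
\end{defn}

\begin{lem}\label{lem:invariant}
Let $(\pi,T)$ be a covariant representation, $x\in Y$ and $v\in H_x$. The functional $\omega(b):=\langle(\pi\rtimes T)(b)v,v\rangle$ on $B$ is gauge invariant. In particular, $\omega\circ E=\omega$.
\end{lem}
\begin{proof}
By \eqref{eq:span} and by taking adjoints, it suffices to show that
$$
\omega(at^nt^{*m}b)=a(x)b(x)\langle T^{*m}v,T^{*n}v\rangle
$$
vanishes for $n>m$, $a\in C_c(\Delta_n)$ and $b\in C_c(\Delta_m)$. We may assume that $x\in\Delta_n$, and we apply Lemma~\ref{lem:eigenspaces} repeatedly. If $\varrho_n(x)=0$, then $T^{*n}v=0$. Otherwise $T^{*m}v$ and $T^{*n}v$ lie in the eigenspaces at the distinct points $\varphi^m(x)$ and $\varphi^n(x)$, so they are orthogonal.
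\end{proof}

\begin{lem}\label{lem:baire}
The following are equivalent:
\begin{itemize}
\item[(a)] $\varphi:\Delta_{\reg}\to X$ is not topologically free;
\item[(b)] $Y$ is not dense in $X$;
\item[(c)] there are $p\geq1$ and a non-empty open set $W\subseteq\Delta_{\reg}$ with $\varphi(W)=W$ and $\varphi^p|_W=\id$.
\end{itemize}
\end{lem}
\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are immediate. Assume (b). The complement of $Y$ is the union of the sets
$$
\{x\in\Delta_n:\varrho_n(x)\geq1/k,\ \varphi^n(x)=\varphi^m(x)\},\qquad n>m\geq0,\ k\geq1.
$$
By Baire's theorem, one of them is somewhere dense. It is relatively closed in the open set $\Delta_n$, because $\varrho_n$ is upper semicontinuous. Hence it contains a non-empty open set $U$. The sets $U,\varphi(U),\dots,\varphi^{n-1}(U)$ lie in $\Delta_{\pos}$, so they are open by Lemma~\ref{lem:potential}(iii). Put $W:=\bigcup_{j=m}^{n-1}\varphi^j(U)$ and $p:=n-m$. Then $\varphi(W)=W$ and $\varphi^p|_W=\id$. In particular $\varphi|_W$ is injective, so $W\subseteq\Delta_{\reg}$ by Lemma~\ref{lem:potential}(ii).
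\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\sigma_o:=\pi_o\rtimes T_o$, and let $A'$ be the commutant of $A$ in $B$.

\smallskip
\eqref{A3}$\Rightarrow$\eqref{A1}. Let $N$ be the kernel of a representation of $B$ that is faithful on $A$. By Lemmas~\ref{lem:existence} and~\ref{lem:invariant}, for each $x\in Y$ there is a gauge-invariant state $\omega_x$ on $B$ that vanishes on $N$ and restricts to evaluation at $x$ on $A$. Therefore
$$
J:=\{b\in B:\omega_x(cbd)=0\text{ for all }x\in Y\text{ and }c,d\in B\}
$$
is a gauge-invariant ideal containing $N$. If $a\in J\cap A$, then $a(x)^3=\omega_x(a^3)=0$ for $x\in Y$. As $Y$ is dense by Lemma~\ref{lem:baire}, we get $a=0$. Proposition~\ref{prop:core} now gives $J=\{0\}$, and so $N=\{0\}$.

\smallskip
\eqref{A1}$\Rightarrow$\eqref{A2}. This holds because $\pi_o$ is injective.

\smallskip
\eqref{A2}$\Rightarrow$\eqref{A3} and \eqref{A4}$\Rightarrow$\eqref{A3}. Suppose that \eqref{A3} fails. Take $W$ and $p$ from Lemma~\ref{lem:baire}(c), and a non-zero $a\in C_c(W)$. Since $\varrho_p$ is continuous and strictly positive on $W$, the function $a\sqrt{\varrho_p}$ is a non-zero element of $A$. Since $\varphi^p|_W=\id$, it follows from \eqref{eq:powers} that
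$$
at^p\in A'\qquad\text{and}\qquad\sigma_o(at^p)=\sigma_o(a\sqrt{\varrho_p})\neq0.
$$
But $E(at^p)=0$, so the non-zero element $at^p$ is not in $A$. Hence $A'\neq A$ and $\sigma_o$ is not injective.

\smallskip
Finally, assume that $\Delta_{\pos}=\Delta_{\reg}$ and that \eqref{A1}--\eqref{A3} hold. We prove \eqref{A4}. The potential is now continuous on all of $\Delta$, since upper semicontinuity gives continuity at its zeros. Consider the contraction
$$
D:B\to\ell^\infty(X),\qquad D(b)(x):=\langle\sigma_o(b)e_x,e_x\rangle.
$$
For $a,b\in C_c(\Delta_n)$ we have $D(at^nt^{*n}b)=ab\varrho_n\in A$. Thus $D(A_\infty)\subseteq A$.

If $b\in A'$, then $\sigma_o(b)$ preserves the eigenspaces $\C e_x$ of $\pi_o$, so it is multiplication by $D(b)$. As $\gamma$ fixes $A$, we also have $E(b)\in A'$. So $\sigma_o(E(b))$ is multiplication by the function $D(E(b))\in A$, and \eqref{A2} gives
$$
E(b)=D(E(b))\in A,\qquad b\in A'.
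$$
Now fix $b\in A'$ and put $c:=b-E(b)$. Then $c\in A'$ and $E(c)=0$. For $x\in Y$, two applications of Lemma~\ref{lem:invariant} yield
$$
E(c^*c)(x)=D(c^*c)(x)=|D(c)(x)|^2=|D(E(c))(x)|^2=0.
$$
The continuous function $E(c^*c)$ vanishes on the dense set $Y$, so it is zero. Hence $c=0$, that is, $b=E(b)\in A$.
\end{proof}

\end{document}
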